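\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,mathrsfs,fullpage,hyperref}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\IG}{\operatorname{IG}}
\newcommand{\OG}{\operatorname{OG}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\bS}{\mathbb S}
\newcommand{\OO}{\mathscr O}
\newcommand{\EE}{\mathscr E}
\newcommand{\NN}{\mathscr N}
\newcommand{\UU}{\mathscr U}
\newcommand{\fg}{\mathfrak g}
\renewcommand{\theenumi}{\roman{enumi}}
\numberwithin{equation}{subsection}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}

\title[Complete intersections: Automorphisms]{Complete intersections in generalized Grassmannians and their automorphism groups}
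\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A smooth complete intersection of dimension at least three in a projective space has a finite automorphism group unless it is a linear space or a quadric. We solve the same problem in all rational homogeneous varieties of Picard number one. Apart from linear spaces and quadrics, infinite groups occur only for linear sections of codimension at most $7$, and we list the families in which they do occur.

We also extend Mumford's stability theorem for smooth hypersurfaces. If $V$ is an irreducible representation of a simple group $G$ with $\dim V>\dim G$, then every vector with nonzero discriminant is stable.
\end{abstract}
\maketitle
\setcounter{tocdepth}{2}\tableofcontents

\section*{Introduction}
All varieties are defined over $\CC$. A \emph{generalized Grassmannian} is a rational homogeneous variety $X=G/P$ of Picard number one, taken in its minimal projective embedding. We write $\IG(k,2l)$ and $\OG(k,s)$ for the symplectic and orthogonal Grassmannians, and $\bS_l$ for the spinor variety of $\Spin_{2l}$. Simple roots are numbered as in Bourbaki.

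Recall that a smooth hypersurface in $\PP^n$ of degree at least $3$ has a finite group of projective automorphisms \cite{MM64} and is stable \cite[Proposition~4.2]{GIT}. Benoist \cite{Ben13} proved finiteness for complete intersections in $\PP^n$, which covers those in quadrics as well. In other generalized Grassmannians a family of smooth complete intersections can have special members with infinite automorphism group even when the group of the general member is finite. Below we find all the families which contain a member with an infinite group.

\begin{mthm}\label{A}
Let $X$ be a generalized Grassmannian different from a projective space and a quadric.
\begin{enumerate}
\item Let $Y\subset X$ be a smooth complete intersection of codimension $m\ge1$ and dimension at least $3$. If $\Aut(Y)$ is infinite, then $Y$ is a linear section, $X$ occurs in the following table, and $m\le\mu(X)$.
\[
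\begin{array}{l|c||l|c}
X&\mu(X)&X&\mu(X)\\ \hline
\Gr(2,2r),\ r\ge3&4&\bS_5&5\\
\Gr(2,2r+1),\ r\ge2&3&\bS_6&5\\
\Gr(3,6)&3&\bS_7&3\\
\Gr(3,7)&2&F_4/P_4&5\\
\Gr(3,8)&1&E_6/P_1&6\\
\IG(2,2r),\ r\ge3&3&E_7/P_7&7\\
\IG(3,6)&2&\text{adjoint varieties}&1
\end{array}
\]
The last entry refers to the types $B_l$ $(l\ge3)$, $D_l$ $(l\ge4)$, $E_6$, $E_7$, $E_8$, $F_4$, $G_2$.
\item For every $X$ in the table and every $1\le m\le\mu(X)$, some smooth linear section of $X$ of codimension $m$ has an infinite automorphism group.
\end{enumerate}
\end{mthm}

Our second result allows flag varieties of any Picard number with any polarization. A vector is called \emph{stable} if its orbit is closed and its stabilizer is finite.

\begin{mthm}\label{B}
Let $V$ be an irreducible representation of a simple group $G$ with $\dim V>\dim G$, and let $X\subset\PP(V^*)$ be the closed orbit. Then every $f\in V$ which defines a smooth hyperplane section of $X$ is stable.
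\end{mthm}

The hypothesis is sharp, since there are no stable vectors when $\dim V\le\dim G$. For a \emph{general} vector the finiteness of the stabilizer is due to Andreev, Vinberg and Elashvili \cite{AVE67}.

Earlier results treat general members or particular families. Automorphisms of linear sections of $\Gr(2,h)$ were studied in \cite{PV99}, those of general hyperplane sections in \cite{BFM20}, and those of general Mukai varieties in \cite{DM22}. Benedetti and Manivel \cite{BM} solved the lifting problem for automorphisms of smooth hyperplane sections and described the groups for adjoint varieties; see \cite{Que26} for lifting in higher degree. Several of the examples in Theorem~\ref{A}(ii), mainly of small codimension, appear in these papers. For Fano threefolds the answer is contained in \cite{KPS18}. A topological sufficient condition for finiteness is given in \cite{GK}. Bai, Fu and Manivel \cite[Introduction]{BFM20} observe that the special complete intersections in $G/P$ still await a systematic study.

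Section~\ref{sec:prelim} collects facts on dual varieties and one-parameter subgroups. In Section~\ref{sec:van} we prove a vanishing theorem for minuscule varieties. Theorems~\ref{A} and~\ref{B} are proved in Section~\ref{sec:aut}, where the main step compares the weights of a one-parameter subgroup with its value on the highest root.

\section{Preliminaries}\label{sec:prelim}

\subsection{The setting}\label{ss:set}
Let $G$ be simple and simply connected, with Lie algebra $\fg$ and highest root $\theta$. Let $W$ be the irreducible representation of highest weight $\lambda\ne0$, let $V=W^*$, and let $X\subset\PP(W)$ be the closed orbit. Put
\[
n=\dim X,\qquad e=\langle\lambda,\theta^\vee\rangle .
\]
When we speak of a generalized Grassmannian, $\lambda$ is fundamental, $G$ is chosen so that $\fg=H^0(X,T_X)$, and $i$ is the index of $X$. For a smooth complete intersection $Y\subset X$ of degrees $d_1,\dots,d_m$ we put $N=n-m$ and $i_Y=i-\sum d_j$, and we assume $m\ge1$ and $N\ge3$. Then
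\begin{equation}\label{eq:coindex}
N-i_Y=n-i+\sum(d_j-1).
\end{equation}

The varieties $\IG(2,2r)$ and $F_4/P_4$ are the smooth hyperplane sections of $\Gr(2,2r)$ and $E_6/P_1$. We call a generalized Grassmannian \emph{basic} if it is none of these, nor a projective space, nor a quadric. The coefficients of $\theta^\vee$ show that a basic $X$ is of one of three kinds:
\begin{itemize}
\item \emph{minuscule}: $\Gr(r,h)$ with $2\le r\le h-2$ and $h\ge5$, $\bS_l$ with $l\ge5$, $E_6/P_1$, or $E_7/P_7$;
\item $\IG(k,2l)$ with $3\le k\le l$;
\item a variety with $e\ge2$.
\end{itemize}
In the first two cases $e=1$.

\begin{prop}[cf.\ {\cite[Proposition~2.5]{BFM20}}]\label{stab}
Let $X$ be basic. If $i_Y\le0$, then $\Aut(Y)$ is finite. If $i_Y>0$, then $\Aut(Y)$ is an algebraic group with the same Lie algebra as the stabilizer $G_Y$ of $Y$ in $G$.
\end{prop}

\begin{proof}
By the Lefschetz theorem $\operatorname{Pic}Y=\mathbb Z$, so $\Aut(Y)$ is a linear algebraic group. We have $T_Y=\Omega_Y^{N-1}(i_Y)$. This bundle has no sections for $i_Y<0$ by Akizuki--Nakano vanishing, and none for $i_Y=0$ by the Lefschetz theorem.

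For basic $X$ and $0<k<i$ the bundle $T_X(-k)$ is acyclic, see \cite[Theorem~B]{MS99} and \cite[Corollary~2.3]{BFM20}. If $i_Y>0$, the Koszul complex therefore gives $H^0(T_X|_Y)=\fg$. The vector fields on $Y$ are then the elements of $\fg$ tangent to $Y$.
\end{proof}

\subsection{Linear sections and dual varieties}\label{ss:dual}
Here $\lambda$ is arbitrary. A subspace $A\subset V$ of dimension $m\le n$ is called \emph{regular} if its zero scheme $Y_A\subset X$ is smooth of codimension $m$. Equivalently, no nonzero $f\in A$ is tangent to $X$ at a point of $Y_A$.

Let $X^\vee\subset\PP(V)$ be the dual variety and $\delta=\operatorname{codim}X^\vee-1$ the defect. By \cite{KM87} we have $\delta=0$ except for $\PP^n$, $\Gr(2,2r+1)$ and $\bS_5$ in their minimal embeddings. For the last two, $\delta=2$ and $\delta=4$ respectively. When $\delta=0$ we denote by $\Delta$ the equation of $X^\vee$, that is, the discriminant.

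If $f$ is a smooth point of $X^\vee$, then by biduality its points of tangency with $X$ form the linear space orthogonal to the tangent space of $X^\vee$ at $f$. This space misses $Y_A$ exactly when $\PP(A)$ is transverse to $X^\vee$ at $f$. Hence:
\begin{equation}\label{eq:trans}
\begin{gathered}
\text{if $\PP(A)\cap\Sing X^\vee=\varnothing$, then $A$ is regular}\\
\text{if and only if $\PP(A)$ is transverse to $X^\vee$.}
\end{gathered}
\end{equation}

\begin{lem}\label{git}
Let $\delta<m\le n$. If some regular subspace of dimension $m$ has an infinite stabilizer in $G$, then some regular subspace of dimension $m$ is preserved by a nontrivial cocharacter of $G$ which acts on it with determinant one.
\end{lem}

\begin{proof}
A tuple in $V^m$ is a basis of a regular subspace exactly when it defines a smooth hyperplane section of $X\times\PP^{m-1}$. By the product theorem \cite[Chapter~1, \S5]{GKZ}, the defect of this product is $\max(0,\delta-m+1,m-1-n)=0$. So these tuples are defined by the nonvanishing of a $G\times\SL_m$-invariant polynomial $\Delta_m$.

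If a connected subgroup of $G$ preserves a regular $A$, the invariance of $\Delta_m$ forces it to act on $A$ with determinant one. Thus a basis of $A$ has an infinite stabilizer in $G\times\SL_m$. The closure of its orbit contains a closed orbit, on which $\Delta_m$ takes the same value. The stabilizer of a point of that orbit is infinite, and it is reductive by Matsushima's theorem. So it contains a one-dimensional torus, whose projection to $G$ is nontrivial.
\end{proof}

\subsection{One-parameter subgroups}\label{ss:ops}
Let $\xi$ be a nontrivial dominant cocharacter. It gives gradings $W=\bigoplus W_w$ and $\fg=\bigoplus\fg_j$. The largest weight on $\fg$ is $M=\langle\theta,\xi\rangle$. Let $w_+>0>w_-$ be the extreme weights on $W$, and put $F_\pm=X\cap\PP(W_{w_\pm})$. We denote by $\Pi_0$ the set of simple roots orthogonal to $\theta$.

\begin{lem}\label{root}
One has $w_+-w_-\ge eM$. Suppose that equality holds, that $e\le2$, that $X$ is not a quadric, and that the support of $\lambda$ meets $\Pi_0$. Then, up to a diagram automorphism, one of the following holds:
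\begin{itemize}
\item[(a)] $\dim\fg_M=1$ and $\dim F_+>0$;
\item[(b)] $G=\SL_h$ and $\xi$ is a multiple of $\omega_1^\vee$;
\item[(c)] $G=\Spin_s$ with $s\ge7$, $\xi$ is a multiple of $\omega_1^\vee$, and $\alpha_1$ is not in the support of $\lambda$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\sigma$ be the longest element of the Weyl group of $\Pi_0$. The longest element of the full Weyl group is $s_\theta\sigma$, and
\[
\lambda-s_\theta\sigma\lambda=e\theta+(\lambda-\sigma\lambda).
\]
The last term is a combination, with positive coefficients, of all the simple roots in those components of $\Pi_0$ which meet the support of $\lambda$. This gives the inequality. In the case of equality $\xi$ vanishes on these components, so $\dim F_+>0$.

Unless $G=\Spin_s$ with $s\ge7$, the diagram $\Pi_0$ is connected. Its complement is a single node, or the two end nodes in type $A$. If $\xi$ is positive on the whole complement, then $\fg_M$ is the highest root space and (a) holds. Otherwise (b) holds.

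For $\Spin_s$ we have $\Pi_0=\{\alpha_1\}\sqcup\{\alpha_3,\alpha_4,\dots\}$. Since $e\le2$ and $X$ is not a quadric, the support of $\lambda$ meets every component of the second set, after a triality if $s=8$. So $\xi$ vanishes on that set. We get (a) if $\langle\alpha_2,\xi\rangle>0$, and (c) otherwise.
\end{proof}

A form $f\in V$ is said to have \emph{weight} $c$ if it vanishes on $W_w$ for all $w\ne c$.

\begin{lem}\label{fixed}
Let $A$ be a regular subspace preserved by $\xi$, and let $m_c$ be the multiplicity of the weight $c$ in $A$. Let $F\subset\PP(W_w)$ be a component of the fixed locus of $\xi$ in $X$. Then $F\cap Y_A$ is cut out in $F$ by $m_w$ linear equations. If $F\cap Y_A\neq\varnothing$ and $c\ne w$ is a weight of $A$, then
\[
m_c\le\dim\fg_{w-c}\qquad\text{and}\qquad\dim(F\cap Y_A)<\dim\fg_{w-c}.
\]
\end{lem}

\begin{proof}
A form $f$ of weight $c\neq w$ vanishes on $F$. Its differential at $x\in F$ is determined by the linear function $u\mapsto f(ux)$ on $\fg_{c-w}$. This function is nonzero when $x\in Y_A$ and $0\ne f\in A$. Fixing $x$ gives the first inequality. Fixing $f$ gives $\dim\fg_{c-w}$ linear forms in $x$ without common zeros on $F\cap Y_A$, whence the second.
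\end{proof}

\subsection{Schubert divisors}
A nonzero form $f\in V$ is called \emph{extremal} if $[f]$ lies in the closed $G$-orbit in $\PP(V)$. Its zero locus in $X$ is a translate of the Schubert divisor.

\begin{lem}\label{schubert}
Let $X$ be basic and $i_Y>0$. If $X$ is minuscule, assume in addition that $N\ge2(n-i+1)$. Then no extremal form vanishes on $Y$. In particular, for any $\xi$ the general point of $Y$ has nonzero components in $W_{w_+}$ and $W_{w_-}$, and if $\xi$ preserves $Y$, then $Y$ meets $F_+$ and $F_-$.
\end{lem}

\begin{proof}
Let $D$ be the Schubert divisor and $s$ the codimension of $\Sing D$ in $X$. If $Y\subset D$, the equation of $D$ can be taken as one of the $m$ equations of $Y$. The other $m-1$ have no common zero on $\Sing D$, so $N\le s-2$. We show that this is impossible.

In a classical Grassmannian other than a spinor variety, $D$ is given by a determinant and is singular on the nonempty locus of corank at least $2$. So $s\le4$. In a spinor variety $D$ is given by a Pfaffian and $s\le6$, while $N\ge6$.

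In general, take for $D$ the zero locus of the coordinate of weight $\lambda$. It is singular along the opposite Schubert cell through the torus fixed point of weight $\nu$ whenever $\lambda-\nu$ is neither zero nor a root. Hence $s$ is at most the corresponding number for any subdiagram containing the marked node, and for a quadric $Q^j$ this number is $j$. The subdiagrams of types $A_3$ and $D$ give $s\le8$ in type $E_6$ and $s\le12$ in types $E_7$, $E_8$. But $N\ge10$ for $E_6/P_1$, $N\ge20$ for $E_7/P_7$, and $N\ge n-i+1\ge11$ for the other varieties of type $E$. For $F_4/P_1$, $F_4/P_2$, $F_4/P_3$ the subdiagrams $B_3$, $B_2$, $C_3$ give $s\le5$, while $N\ge8$. For $G_2/P_2$ the weight $\nu=-\alpha_2$ gives $s\le3$.

The last assertions follow because the coordinates of highest and lowest weight are extremal.
\end{proof}

\section{Vector fields on complete intersections in minuscule varieties}\label{sec:van}
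Throughout this section $X$ is basic and minuscule.

\begin{thm}\label{van}
If $i_Y>0$ and $N>2i_Y$, then $H^0(Y,T_Y)=0$.
\end{thm}

The proof is given in subsection~\ref{ss:van}, after a vanishing statement on $X$ itself.

\subsection{Twisted forms}
Let $\nu$ be a weight of $W$. The \emph{hooks} of $\nu$ are the heights, counted with multiplicity, of the positive roots $\beta$ with $\langle\nu,\beta^\vee\rangle=-1$. Kostant's decomposition of $\Omega^p_X$ \cite{Kos61} and Bott's theorem give the following criterion, cf.\ \cite{Sno88}. For $k\ge1$, the group $H^q(X,\Omega^p_X(k))$ is nonzero if and only if some $\nu$ has exactly $p$ hooks, none equal to $k$ and exactly $q$ greater than $k$. A different inequality was derived from this criterion in \cite{BCM}.

Call a triple $(p,q,k)$ \emph{admissible} if
\[
k\ge1,\qquad p-k\ge n-i-1,\qquad k+q\le i-1,\qquad p-q\ge2k.
\]

\begin{prop}\label{hooks}
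For every admissible triple, $H^q(X,\Omega_X^p(k))=0$.
\end{prop}

\begin{proof}
Suppose that $\nu$ is as in the criterion. Put $t=i-k$ and $u=n-p$. Admissibility reads
\[
\text{(1) }\ u\le t+1,\qquad\text{(2) }\ q\le t-1,\qquad\text{(3) }\ p-q\ge2k.
\]
Note that $p-q$ is the number of hooks smaller than $k$.

\smallskip\noindent\emph{Small cases.}
Two roots of the same height which pair to $-1$ with $\nu$ are orthogonal, since neither their sum nor their difference is a root. For $\Gr(2,h)$ there are at most two such roots of each height. For $\Gr(3,6)$, $\bS_5$, $\bS_6$, $E_6/P_1$ and $E_7/P_7$ we have $(\nu,\nu)\le3/2$, where roots have square $2$. So there are at most three of each height, and three of height $j$ must have sum $-2\nu$, which determines $j$. In all these cases $p-q\le2(k-1)+1$, contrary to (3).

\smallskip\noindent\emph{The case $X=\Gr(r,r+s)$ with $r,s\ge3$ and $i=r+s\ge7$.}
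View $\nu$ as a word with $r$ ones and $s$ zeros. The hooks are the distances from a zero to a later one. The number $u$ counts the \emph{inversions}, that is, the pairs formed by a one and a later zero. Since $k$ is not a hook, the word is non-increasing along every progression of step $k$.

Put $\ell=\min(k,t)$ and cut the word into three blocks, the first and the last of length $\ell$. Let $a$ be the number of ones in the first block and $b$ the number of zeros in the last. Monotonicity gives $\epsilon:=a+b-\ell\ge0$. Let the middle block contain $z$ zeros and $o$ ones, and let $v$ count the inversions inside the blocks. Then
\[
r=2a+o-\epsilon,\qquad s=2b+z-\epsilon,\qquad u\ge ab+az+bo+v.
\]
Reversing the word and exchanging zeros with ones, we may assume $a\le b$.

Suppose first that $t\le k$. If $a=0$, then $b=t$ and $o=r$, so $u\ge3t$, contrary to (1). Thus $a\ge1$, and (1) gives
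\[
(a-1)(b-1)+az+bo+\epsilon+v\le2.
\]
If $a=1$, then $o\ge1+\epsilon$. For $b=1$ this forces $r=s=3$, which is excluded. For $b\ge2$ the word is $0011001$ with $(p,q,k)=(8,2,4)$, contrary to (3). If $a\ge2$, then $z=o=0$, and $\epsilon=0$ because $(r,s)\ne(3,3)$. The two outer blocks then coincide, so $v$ is even and hence zero. We get $q=ab\ge a+b=t$, contrary to (2).

Suppose next that $k<t$. Now $a\ge1$, because the word contains a one, and $t=k+z+o$. Condition (1) gives
\[
(a-1)(b-1)+(a-1)z+(b-1)o+\epsilon+v\le2.
\]
If $a\ge2$, then $a=b=2$, $z+o=1$ and $\epsilon=v=0$. So $k=4$ and the word is $0011{*}0011$, whose first and ninth letters violate monotonicity. Hence $a=1$, and the ones form a progression of step $k$. Let $x\le\kappa:=k-1$ and $y$ be the numbers of initial and final zeros. Then
\[
\begin{gathered}
t=x+y+r-1+(r-2)\kappa,\qquad u=\tbinom r2\kappa+ry,\\
q=\tbinom{r-1}2\kappa+(r-1)x,\qquad p-q=x+(r-1)\kappa .
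\end{gathered}
\]
Conditions (1), (2), (3) imply, respectively,
\[
\tbinom{r-1}2\kappa+(r-1)y\le r,\qquad \tbinom{r-2}2\kappa+(r-2)x\le y+r-2,\qquad x+(r-3)\kappa\ge2 .
\]
For $r=3$ the last two give $\kappa\ge x\ge2$ and $y\ge1$, contradicting the first. For $r\ge4$ the first and the last give $(r,\kappa,x,y)=(4,1,1,0)$, contradicting the second.

\smallskip\noindent\emph{The case $X=\bS_l$ with $l\ge7$.}
Here $i=2l-2$. A weight corresponds to a subset $J\subset\{1,\dots,l-1\}$. In the sequence $0,1,\dots,l-1$ change the signs of the elements of $J$. The hooks are the positive sums of two distinct terms, and $u=\sum_{j\in J}j$. By (1), $u\le2l-1-k$. We claim that only the following cases satisfy (1):
\[
\begin{array}{c|cccccc}
(l,k)&(7,8)&(7,7)&(7,4)&(8,8)&(8,4)&(8,2)\\ \hline
J&\{2,3\}&\{1,2,3\}&\{3,4\}&\{1,2,3\}&\{1,4,5\}&\{2,4,6\}\\
(p,q)&(16,3)&(15,3)&(14,7)&(22,6)&(18,10)&(16,12)
\end{array}
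\]
The first three violate (3) and the last three violate (2), so the claim finishes the proof.

Let $k\ge l$ and $x=k-l+1$, so that $l=x+t+1$. The interval $[x,l-1]$ contains $c=\lfloor(t+1)/2\rfloor\ge1$ disjoint pairs with sum $k$, and $J$ meets each of them. Thus $cx+\binom c2\le t+1\le2c+1$. As $l\ge7$, this leaves $(t,x)=(4,2),(5,1),(6,1)$, which are the three listed cases with $k\geq l$.

Let $k<l$. Then $k\in J$, the set $J$ meets $\{x,k-x\}$ for $0<x<k/2$, and $J$ is closed under adding $k$ within $[1,l-1]$. So $J$ contains, within this interval, the zero class modulo $k$ and at least $\lfloor(k-1)/2\rfloor$ other classes. If $k\ge5$, then $u\ge k+2(l-k)>2l-1-k$. If $k\in\{3,4\}$ and $l>2k$, the two largest members of each of two classes give $u\ge4l-6k+2>2l-1-k$. For $k=4$ and $l\in\{7,8\}$ we obtain the listed sets. For $k=2$ the even numbers alone have too large a sum unless $l=8$, and then no odd number can be added. For $k=1$ we have $u=n>2l-2$.
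\end{proof}

\subsection{Proof of Theorem~\ref{van}}\label{ss:van}
We show that $H^q(Y,\Omega_Y^p(k))=0$ for every smooth complete intersection $Y\subset X$ and every admissible triple with $p+q<\dim Y$. This suffices, since $(N-1,0,i_Y)$ is admissible by \eqref{eq:coindex}. The argument is an induction on the codimension and then on $k$, of the kind used in \cite{PW95,Liu}. It starts with Proposition~\ref{hooks}.

Choose general equations of $Y$ in order of decreasing degree. By Bertini's theorem all but the last define a smooth complete intersection $Z$, in which $Y$ is a divisor of some degree $d$. Consider the exact sequences
\begin{gather*}
0\to\Omega_Z^p(\log Y)(k-d)\to\Omega_Z^p(k)\to\Omega_Y^p(k)\to0,\\
0\to\Omega_Z^p\to\Omega_Z^p(\log Y)\to\Omega_Y^{p-1}\to0.
\end{gather*}
By the first, it is enough to show that $H^{q+1}(\Omega_Z^p(\log Y)(k-d))=0$. We use the second. For $k<d$ we apply Akizuki--Nakano vanishing. For $k>d$ we apply the induction hypothesis to the admissible triples $(p,q+1,k-d)$ and $(p-1,q+1,k-d)$.

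Let $k=d$. Since $p\ne q+1$, the Lefschetz theorem gives $H^{q+1}(\Omega_Z^p)=0$. The connecting map $H^{q+1}(\Omega_Y^{p-1})\to H^{q+2}(\Omega_Z^p)$ is the Gysin map. It is injective for $p+q<\dim Y$ by the weak and hard Lefschetz theorems. \qed

\section{Automorphism groups of complete intersections}\label{sec:aut}
By Proposition~\ref{stab} we have to decide when the stabilizer $G_Y$ is infinite. We first exclude nonlinear equations and then turn to linear sections.

\subsection{Equations of higher degree}
To treat unipotent and semisimple subgroups together we work over a discrete valuation ring, as Benoist \cite{Ben13} does for $\PP^n$.

\begin{prop}\label{higher}
Let $X$ be basic, $i_Y>0$, and $d=\max d_j\ge2$. Then $G_Y$ is finite.
\end{prop}

\begin{proof}
Suppose the contrary. If $X$ is minuscule, then $N\le2i_Y$ by Theorem~\ref{van}, so \eqref{eq:coindex} gives
\begin{equation}\label{eq:big}
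N\ge2\Bigl(n-i+\sum(d_j-1)\Bigr)\ge2(n-i+1).
\end{equation}
Thus Lemma~\ref{schubert} applies in all cases.

\smallskip\noindent\emph{Step 1: the estimate.}
Let $R=\CC[[\tau]]$ and $K=\CC((\tau))$; a bar denotes reduction modulo $\tau$. There is an element $g\in G_Y(K)\setminus G(R)$. By the Cartan decomposition, $g=g_2^{-1}\xi(\tau)g_1$ with $g_1,g_2\in G(R)$ and $\xi$ dominant and nontrivial. The translates $Y_1=g_1Y$ and $Y_2=g_2Y$ are smooth over $R$, and $\xi(\tau)Y_1=Y_2$ over $K$. Their columns of equations satisfy
\[
f_2(\xi(\tau)x)=C(x)f_1(x)
\]
on the cone over $X$. The matrix of forms $C$ is block triangular with respect to the degrees. Its diagonal blocks are invertible matrices over $K$. Let $C_d$ be the block of degree $d$.

Let $x$ and $x'$ be $R$-points of the cones over $Y_1$ and $Y_2$, with nonzero reductions, such that $\xi(\tau)x=\tau^wx'$. By smoothness the map
\[
J_1\colon\fg\otimes R\to R^m,\qquad u\mapsto(df_1)_x(ux)
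\]
is surjective, and so is the analogous map $J_2$ at $x'$. Differentiation gives
\begin{equation}\label{eq:jac}
J_2\circ\Ad\xi(\tau)=B\circ J_1,\qquad B=\operatorname{diag}(\tau^{-d_jw})\,C(x).
\end{equation}
Hence $\tau^MB$ and $\tau^MB^{-1}$ have entries in $R$, and so do their blocks $\tau^{M-dw}C_d$ and $\tau^{M+dw}C_d^{-1}$.

Both $w=w_-$ and $w=w_+$ occur, by Lemma~\ref{schubert} and Hensel's lemma. For the first, lift a general point of $\bar Y_1$ to $x$. For the second, lift a general point of $\bar Y_2$ to $x'$. Multiplying $\tau^{M-dw_+}C_d$ by $\tau^{M+dw_-}C_d^{-1}$ we obtain
\[
d(w_+-w_-)\le2M.
\]
By Lemma~\ref{root} it follows that $d=2$, $e=1$ and $w_+-w_-=M$, and that one of the cases (a), (b), (c) holds. Moreover, $\tau^{M-2w_+}C_2$ is invertible over $R$.

\smallskip\noindent\emph{Step 2: a tangency condition.}
Let $\pi\colon X\dashrightarrow F_+$ be the linear projection to $\PP(W_{w_+})$, and let $Z$ be the closure of $\pi(\bar Y_2)$. Take $\bar x'$ general and $w=w_+$. Then $\bar x=\pi(\bar x')$, so $Z\subset\bar Y_1\cap F_+$. Let $B_0$ be the reduction of $\tau^MB$. The reduction of $\tau^M\Ad\xi(\tau)$ is the projection $\mathrm{pr}\colon\fg\to\fg_{-M}$, so \eqref{eq:jac} gives
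\[
\bar J_2\circ\mathrm{pr}=B_0\circ\bar J_1 .
\]
Put $\rho=\operatorname{rk}B_0=\operatorname{rk}(\bar J_2|_{\fg_{-M}})$. Let $\EE^*=\bigoplus\OO(-d_j)$ be the conormal bundle of $\bar Y_1$, and let $\EE_1^*$ be its summand given by the linear equations. The rows of $B_0\bar J_1$ span a $\rho$-dimensional subspace of $\EE^*_{\bar x}$ which annihilates $\fg_j\bar x$ for all $j>-M$. This subspace is not contained in $\EE_1^*$, because the block of $B_0$ of degree $2$ is invertible. In particular, $\rho\ge1$.

\smallskip\noindent\emph{Step 3: case} (a).
The part of weight $-M$ in $T_X|_{F_+}$ is a trivial line bundle, generated by $\fg_{-M}$. By Step~2 the dual summand of $\Omega_X|_{F_+}$ lies in $\EE^*$ at the general point of $Z$, hence everywhere on $Z$. So $\EE^*|_Z$ has a nonzero section, and $Z$ must be a point.

The variety $F_+$ has positive dimension and is homogeneous under the centralizer of $\xi$. Therefore some extremal form of weight $w_+$ vanishes at the point $Z$. It then vanishes on $\bar Y_2$, contrary to Lemma~\ref{schubert}.

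\smallskip\noindent\emph{Step 4: cases} (b) \emph{and} (c).
Now $X=\Gr(r,h)$ with $2r\le h$, or $X=\bS_l$, and $W$ has only the two weights $w_\pm$. Replacing $g$ by $g^{-1}$ exchanges the roles of $F_+$ and $F_-$. So we may assume that the normal bundle $\NN$ of $F_+$ has rank $r$, where we put $r=l-1$ for $\bS_l$. The fibres of $\pi$ are orbits of $\exp\fg_{-M}$, and their closures are linear spaces $\PP^r$. The general fibre of $\bar Y_2\dashrightarrow Z$ thus has dimension $r-\rho$, and $\dim Z=N-r+\rho$.

In the bundle of lines $\PP(\EE^*|_Z)$, let $\Sigma$ be the closure of the projectivized kernel of $\EE^*\to\Omega_{F_+}$ over the generic point of $Z$. By Step~2,
\[
\dim\Sigma\ge N-r+2\rho-1,\qquad\Sigma\not\subset\PP(\EE_1^*).
\]
Let $\mathscr L$ be the dual tautological line bundle twisted by $\OO_X(-1)$. It is generated by the sections of $\EE(-1)$, and the resulting morphism is injective off $\PP(\EE_1^*)$. So $\eta=c_1(\mathscr L)$ is nef and big on $\Sigma$. On $\Sigma$ the tautological line bundle is a subbundle of $\NN^*$, whence
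\[
0=c_r(\NN^*(1)\otimes\mathscr L)=\sum_jc_j(\NN^*(1))\,\eta^{r-j}.
\]
The bundle $\NN^*(1)$ is globally generated, as $F_+$ is cut out by linear forms. If $\dim\Sigma\ge r$, multiplication by $\eta^{\dim\Sigma-r}$ makes every term nonnegative and the term with $j=0$ positive. Therefore $\dim\Sigma<r$, which gives
\[
N+2\rho\le2r.
\]

For $\Gr(r,h)$ this contradicts \eqref{eq:big}, because $n-i+1=(r-1)(h-r-1)\ge r$. For $\bS_l$, \eqref{eq:big} gives $(l-2)(l-3)\le N\le2(l-2)$. So $l=5$, $N=6$, $\rho=1$, and the degrees are $(1,1,1,2)$.

In this last case the general point of $\bar Y_2$ lies on a hyperplane or a quadric of some $\PP^4$, contained in $\bar Y_2$. The scheme of lines on $\bar Y_2$ through this point therefore contains a rational curve. On the other hand, these lines are free, so the scheme is smooth of dimension $i_Y-2=1$. It is cut out in $\Gr(2,5)$ by four hyperplanes and a quadric. Hence it is a connected curve of genus $6$, a contradiction.
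\end{proof}

\subsection{Linear sections of non-minuscule varieties}
In the next proposition $\lambda$ need not be fundamental.

\begin{prop}\label{conic}
Let $e\ge2$ and suppose that $X$ is not a quadric. Let $A$ be a regular subspace on which $\xi$ acts with determinant one, and suppose that $Y_A$ meets $F_+$ and $F_-$. Then either $\lambda=\theta$ and $\dim A=1$, or $X$ is the second Veronese image of $\PP^n$ or of $\bS_5$.
\end{prop}

\begin{proof}
By Lemma~\ref{fixed}, every weight $c$ of $A$ satisfies $w_+-c\le M$ and $c-w_-\le M$. By Lemma~\ref{root}, $e=2$ and both inequalities are equalities. So all weights of $A$ coincide, and hence they are zero. Thus $w_\pm=\pm M$ and $F_\pm\subset Y_A$, and Lemma~\ref{fixed} gives
\begin{equation}\label{eq:small}
\dim F_\pm<\dim\fg_M .
\end{equation}

Suppose that the support of $\lambda$ misses $\Pi_0$. Then $X$ is the second Veronese image of $\PP^n$, or $\lambda=\theta$. In the latter case the Killing form identifies $A$ with a subspace of $\fg_0$. Take the invariant polynomial on $\fg_0$ whose restriction to the Cartan subalgebra is the product of the conjugates of $\theta$ under the Weyl group of $\fg_0$. If $\dim A\ge2$, it vanishes at some nonzero $f\in A$. After conjugation by the centralizer of $\xi$, this $f$ lies in the standard Borel subalgebra, and $\theta$ vanishes on its Cartan component. Then $[f,x]=0$ for the highest root vector $x$. So $f$ is tangent to $X$ at $[x]\in F_+\subset Y_A$, a contradiction.

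Otherwise Lemma~\ref{root} applies. Case (a) contradicts \eqref{eq:small}. In case (b) write $\lambda=\omega_a+\omega_b$ with $a\le b$. The equality $w_+=M$ gives $a+b=h$. Then $a\ge2$ because the support meets $\Pi_0$, and $h\ge5$ because $X$ is not a quadric. The variety $F_-$ maps onto $\Gr(a,h-1)$, whose dimension is at least $h-1=\dim\fg_M$. This contradicts \eqref{eq:small}.

In case (c), $X$ is a component of $\OG(k,s)$ with $k\ge3$, and $F_+$ is a component of $\OG(k-1,s-2)$. Inequality \eqref{eq:small} reads
\[
\tfrac12(k-1)(2s-3k-2)<s-2 .
\]
Apart from quadrics, its solutions are $(k,s)=(4,9),(5,10)$, which give $\bS_5$, and $(3,8)$.

For $(3,8)$, the variety $F_+=\OG(2,6)$ is the incidence divisor in $\PP^3\times\PP^3$, with hyperplane classes $h_1,h_2$. Its conormal bundle is $\UU^\perp$, where $\UU$ is the tautological bundle. The differential of a nonzero $f\in A$ is a nowhere vanishing section of $\UU^\perp(1,1)$. This bundle has a filtration with quotients $\UU^*$, $\OO(2,0)$, $\OO(0,2)$, so its top Chern class is $4h_1h_2c_2(\UU^*)$. That class is nonzero, because $c_2(\UU^*)$ is represented by $\OG(2,5)\cong\PP^3$, on which $h_1$ and $h_2$ are ample. This is a contradiction.
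\end{proof}

\begin{prop}\label{sympl}
Let $X=\IG(k,2l)$ with $3\le k\le l$ and $l\ge4$. There is no regular subspace $A\neq0$ preserved by $\xi$ such that $Y_A$ meets $F_+$ and $F_-$.
\end{prop}

\begin{proof}
Suppose that $A$ exists, and write $Y=Y_A$. Let $e_{\pm1},\dots,e_{\pm l}$ be a symplectic basis with weights $\pm\xi_j$, where $\xi_1\ge\dots\ge\xi_l\ge0$. Then $w_+=-w_-=\xi_1+\dots+\xi_k$. As $-\xi$ is conjugate to $\xi$, each argument at $F_+$ has a mirror image at $F_-$, and we may assume that $A$ has a weight $c\le0$. We apply Lemma~\ref{fixed} throughout.

\emph{Case $\xi_2=0$.} Normalize $\xi_1=1$. Then $F_\pm\cong\IG(k-1,2l-2)$ has dimension at least $2l-2=\dim\fg_1$. Since $\dim\fg_2=1$, we have $m_{\pm1}\le1$. So $F_\pm\cap Y$ has positive dimension, which forces $m_{\pm1}=0$. Then $c=0$ and $F_+\subset Y$, so $\dim F_+<\dim\fg_1$, a contradiction.

\emph{Case $\xi_2>\xi_3=0$.} As $2w_+>M$, neither $w_+$ nor $w_-$ is a weight of $A$. So $Y$ contains $F_+\cong\IG(k-2,2l-4)$, which has dimension at least $3$. But $w_+-c\ge\xi_1+\xi_2$, so $\dim\fg_{w_+-c}\le3$, a contradiction.

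\emph{Case $\xi_3>0$.} The only weight of $\fg$ which can exceed $\xi_1+\xi_2$ is $2\xi_1$. Hence $w_+-c=2\xi_1$ and $\xi_1>\xi_2$, and all weights of $A$ are $\pm c$. Then $F_+\subset Y$, so $F_+$ is a point. The inequality $c\le0$ says that
\[
\xi_1-\xi_2\ge\xi_3+\dots+\xi_k .
\]
In $\langle e_1,\dots,e_k\rangle$ replace $e_k$ by $e_{k+1}$ if $k<l$, and by $e_{-l}$ if $k=l$. We get a fixed point of weight $w=w_+-\gamma$, where $\gamma=\xi_k-\xi_{k+1}>0$ or $\gamma=2\xi_l$, respectively. As $w>|c|$, the fixed component $F$ through this point lies in $Y$. So $w-c=2\xi_1-\gamma$ is a weight of $\fg$, and therefore $\gamma\ge\xi_1-\xi_2$.

The two inequalities leave only $k=3$ with $\xi_4=0$, and $k=l=4$ with $\xi_3=\xi_4$. In both cases $c=0$ and $w=\xi_1+\xi_2$, and $\dim\fg_w$ is the number $s$ of indices $j$ with $\xi_j=\xi_2$. If $k=3$, then $F$ contains $\PP^{s-1}\times\PP^{2l-7}$. If $k=4$ and $s=1$, then $F\cong\PP^1$. Both contradict $\dim F<s$.

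There remains $k=4$, $s=3$. Here $F\cong\Gr(2,3)=\PP^2$ and $\OO_X(1)|_F=\OO_{\PP^2}(2)$. The part of weight $-w$ of the normal bundle is the dual tautological bundle $\UU^*$. So the differential of a nonzero $f\in A$ is a nowhere vanishing section of $\UU\otimes\OO_{\PP^2}(2)\cong T_{\PP^2}$, which is impossible.
\end{proof}

\subsection{Linear sections of minuscule varieties}
For a linear section, Theorem~\ref{van} gives finiteness when $m>2i-n$. This bound is not sharp in the cases below.

\begin{prop}\label{rest}
Every regular subspace $A$ of dimension $m$ has a finite stabilizer in each of the following cases:
\begin{enumerate}
\item $X=\Gr(2,2r+1)$ with $r\ge3$ and $m=4$, or $X=\bS_5$ and $m=6$;
\item $X=E_6/P_1$ and $m\in\{7,8\}$, or $X=E_7/P_7$ and $m\in\{8,9\}$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{git} it suffices to show that $A$ is not preserved by a nontrivial cocharacter $\xi$.

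(i) The variety $X^\vee$ is the locus of skew forms of corank at least $3$, respectively a copy of $\bS_5$. It is arithmetically Gorenstein of codimension $m-1$. Its ideal is generated by Pfaffians, respectively quadrics, which span a nontrivial irreducible $G$-module $I$.

A skew form of corank at least $5$ is tangent to $X$ along a set of dimension at least $6$, so it cannot be a nonzero element of $A$. By \eqref{eq:trans}, $\Gamma=\PP(A)\cap X^\vee$ is finite and reduced. As a proper linear section of $X^\vee$, it is arithmetically Gorenstein and spans $\PP(A)$, and $I$ restricts injectively to $A$.

By the Cayley--Bacharach property of Gorenstein sets of points \cite{DGO85}, for some $j\ge1$ the $j$-th powers of vectors representing the points of $\Gamma$ satisfy a unique linear relation, and all its coefficients are nonzero. These vectors are eigenvectors of $\xi$, so the uniqueness forces their weights to coincide. Thus $\xi$ acts by scalars on $A$, and hence on $I$. This is impossible.

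(ii) We use the description of these varieties by the exceptional Jordan algebra $\mathbb J$, see \cite{LM01}. Every $f\in\Sing X^\vee$ is tangent to $X$ along a set of dimension at least $8$. For $E_6$ this set is a quadric $Q^8$. For $E_7$, in the chart $x\mapsto(1,x,x^\#,\det x)$ with $x\in\mathbb J$, a general such $f$ is equivalent to $\langle u,x^\#\rangle$ with $u$ of rank two, and this quadratic form has corank $9$.

Since $m-1\le8$, it follows that $\PP(A)$ misses $\Sing X^\vee$. By \eqref{eq:trans}, $\Delta|_A$ is a nonsingular cubic or quartic form. Its stabilizer is finite, so $A$ lies in the zero weight space $V_0$. Consequently the critical locus of $\Delta|_{V_0}$ meets $A$ only at the origin, and has codimension at least $m$ in $V_0$.

For $E_6$, identify $V$ with $\mathbb J$ so that the unit lies in $A$. Then $\xi$ acts by automorphisms, and $V_0$ is a proper unital subalgebra with nondegenerate trace form. So $V_0$ is semisimple. Since $\Delta|_{V_0}$ is irreducible, $V_0$ is simple of degree three. It is therefore the algebra of symmetric $3\times3$, of all $3\times3$, or of skew $6\times6$ matrices. The critical locus has codimension $3$, $4$ or $6$, which is less than $m$.

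For $E_7$, view $V$ as the part of degree one in the contact grading of $\mathfrak e_8$. Then $\Delta(f)$ is given by $(\operatorname{ad}f)^4$ acting from degree $-2$ to degree $2$. The centralizer of $\xi$ is a proper Levi subalgebra of $\mathfrak e_8$. Its simple ideal containing the highest root space has $V_0$ as the part of degree one of its own contact grading. If this ideal has type $A$, then $\Delta|_{V_0}$ is a square. If it has type $D$, then $\Delta|_{V_0}$ is the Gram determinant of two vectors. For types $E_6$ and $E_7$ it is the quartic on $\wedge^3\CC^6$ and on the half-spin representation of $\Spin_{12}$. The critical locus has codimension at most $1$, $3$, $5$, $7$, respectively \cite{LM01}. This is again less than $m$.
\end{proof}

\subsection{Proof of Theorem~\ref{A}(i)}
Complete intersections in $\IG(2,2r)$ and $F_4/P_4$ are complete intersections in $\Gr(2,2r)$ and $E_6/P_1$ with one more linear equation. So we may assume that $X$ is basic. By Propositions~\ref{stab} and~\ref{higher}, $Y$ is a Fano linear section with infinite stabilizer.

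Let $X$ be minuscule. Theorem~\ref{van} gives $m\le2i-n$. This number is positive only for
\[
\Gr(2,h),\ \Gr(3,6),\ \Gr(3,7),\ \Gr(3,8),\ \bS_5,\ \bS_6,\ \bS_7,\ E_6/P_1,\ E_7/P_7,
\]
where it equals $4,3,2,1,6,5,3,8,9$, respectively. Proposition~\ref{rest} lowers these bounds to $\mu(X)$. For $\Gr(2,5)$ the bound $m\le3$ follows from $N\ge3$.

Let $X$ be non-minuscule. By Lemma~\ref{git} we may replace $Y$ by a smooth linear section of the same codimension whose space of equations is preserved, with determinant one, by a nontrivial dominant $\xi$. By Lemma~\ref{schubert} it meets $F_+$ and $F_-$. If $e\ge2$, Proposition~\ref{conic} shows that $X$ is adjoint and $m=1$. Otherwise $X=\IG(3,6)$ by Proposition~\ref{sympl}. Here $m=3$ is impossible, since a smooth prime Fano threefold of genus $9$ has a finite automorphism group \cite[Theorem~1.1.2]{KPS18}. \qed

\subsection{Proof of Theorem~\ref{A}(ii)}
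A smooth linear section lies in a smooth hyperplane section by Bertini's theorem, so we may again assume that $X$ is basic. Since $\mu(X)<i$, by Proposition~\ref{stab} it suffices to find regular subspaces with infinite stabilizers. For $\Gr(3,8)$ and the adjoint varieties we have $\dim\PP(V)<\dim G$, and any regular line will do.

\smallskip\noindent\emph{Positive defect.}
Suppose that $A$ has a basis of eigenvectors of $\xi$ with distinct weights, none of which lies on $X^\vee$. The closed invariant set $\PP(A)\cap X^\vee$ has no fixed point, so it is empty and $A$ is regular.

For $\Gr(2,2r+1)$ take any subset of the three forms
\[
\sum_{a<b,\ a+b=c}e_a^*\wedge e_b^*,\qquad c=2r+1,\ 2r+2,\ 2r+3.
\]
They have rank $2r$, and they have distinct weights under the principal cocharacter $2\rho^\vee$. For $\bS_5$ the principal cocharacter has five weight spaces of dimension two in $V$. In each take the sum of the two weight vectors. The two weights have the same height, so they do not differ by a root, and the sum is not a pure spinor. Any subset of these five vectors will do.

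\smallskip\noindent\emph{Zero defect.}
We choose $\xi$ in the stabilizer of a general vector of $V$. For these stabilizers and for the degrees of $\Delta$ see \cite{SK77}. Then $\Delta|_{V_0}$ is a nonzero invariant of the centralizer of $\xi$, and its degree determines it up to a scalar. In the table, ``Gram'' denotes the Gram determinant on $\CC^a\otimes\CC^b$ of $a$ vectors in the quadratic space $\CC^b$. The last column gives the codimension in $V_0$ of the critical locus of $\Delta|_{V_0}$.
\[
\begin{array}{l|l|l|l|l|c}
X&\text{stabilizer}&\xi&V_0&\Delta|_{V_0}&\\ \hline
\Gr(2,2r)&C_r&(1^r,(-1)^r)&\CC^r\otimes\CC^r&\det&4\\
\Gr(3,6)&A_2\times A_2&(2,2,(-1)^4)&\CC^2\otimes\CC^6&\text{Gram}&3\\
\Gr(3,7)&G_2&(1,1,0^3,-1,-1)&\CC\oplus(\CC^3\otimes\CC^4)&z\cdot\text{Gram}&2\\
\IG(3,6)&A_2&(0,1,-1)&\CC^2\otimes\CC^3&\text{Gram}&2\\
\bS_6&A_5&(1^3,(-1)^3)&\wedge^3\CC^6&\text{quartic}&5\\
\bS_7&G_2\times G_2&(1^4,0^3)&\CC^4\otimes\CC^6&\text{Gram}&3\\
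E_6/P_1&F_4&\theta^\vee&\wedge^2\CC^6&\text{Pfaffian}&6\\
E_7/P_7&E_6&\theta^\vee&\text{half-spin }\CC^{32}&\text{quartic}&7
\end{array}
\]
Here $z$ is the coordinate on the summand $\CC$. The Gram determinant is critical exactly where the vectors are dependent or their Gram matrix has corank at least $2$, which gives codimension $\min(b-a+1,3)$. For the two quartics see \cite{LM01}.

In every row the codimension equals $\mu(X)$. By Bertini's theorem, $\Delta|_A$ is nonsingular for a general $A\subset V_0$ of dimension $m\le\mu(X)$. Such an $A$ is regular by \eqref{eq:trans}, and it is fixed by $\xi$. \qed

\subsection{Proof of Theorem~\ref{B}}
The representations of positive defect satisfy $\dim V\le\dim G$. So $\delta=0$, and the forms in question are those with $\Delta\ne0$. It suffices to show that they all have finite stabilizers. Indeed, all orbits in a nonzero level set of $\Delta$ then have the same dimension and are closed.

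Suppose the contrary. By Lemma~\ref{git}, some $f$ with $\Delta(f)\ne0$ is fixed by a nontrivial dominant $\xi$. Its zero locus contains $F_+$ and $F_-$. Lemmas~\ref{fixed} and~\ref{root} give $eM\le w_+-w_-\le2M$, so $e\le2$.

Let $e=1$. Then $X$ is a generalized Grassmannian in its minimal embedding. By Proposition~\ref{stab} and Theorem~\ref{A}(i), applied to the full automorphism group of $X$, it is a projective space, a quadric, or a variety from the table. Every simple group acting transitively on one of these has dimension at least $h^0(X,\OO(1))$. This includes the smaller transitive groups: $\operatorname{Sp}_{2l}$ on $\PP^{2l-1}$, $G_2$ on $Q^5$, and $\Spin_{2l-1}$ on $\bS_l$ for $l\le7$. So $\dim V\le\dim G$, a contradiction.

Let $e=2$. If $X$ is a quadric of dimension at least $3$, then $f$ defines a smooth intersection of two quadrics. As a symmetric operator $f$ has distinct eigenvalues, so its stabilizer is finite. Otherwise we apply Proposition~\ref{conic}. The adjoint representation and the space of quadrics on $\PP^n$ have $\dim V\le\dim G$. A smooth quadric section of $\bS_5$ has a finite stabilizer by Proposition~\ref{higher}. Thus every case leads to a contradiction. \qed

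\end{document}
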